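\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,bm}
\usepackage{cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\W}{\mathcal{W}}

\begin{document}
\title{Optimal bounds on the production cross section of strongly-interacting
Electroweak Symmetry Breaking Sector resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collider rates for resonances of a strongly interacting Electroweak Symmetry
Breaking Sector are usually estimated by choosing a unitarization of the
low-energy theory. We replace such estimates by inequalities that need no
unitarization and hold at finite width. For $W_LZ_L$ production through an
intermediate $W$, with an Omn\`es form factor of phase between $0$ and $\pi$, we
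prove an upper bound that contains no parameter of the strong sector. The
integrated enhancement over the Born rate is at most $16R/3\simeq550$, where
$R=2\sqrt3\sin^2\theta_W/\alpha$, and the constant $16/3$ is optimal. If the phase
goes through a resonance, the product of the inclusive intermediate-$W$ and
boson-fusion rates has a lower bound, which implies a minimum rate proportional to
$1/a_4$. For boson fusion, forward sum rules give the largest possible rate in
each isospin channel. Every narrow isotensor resonance of the massless Inverse
Amplitude Method exceeds that rate by a factor of at least $10/9$. The 2~TeV
isotensor example of Dobado, Guo and Llanes-Estrada violates the sum rule even when
loops and its finite width are included.
\end{abstract}

\section{Introduction}

A light Higgs boson separated by a gap from any new state is compatible with a
strongly interacting Electroweak Symmetry Breaking Sector (EWSBS). At energies
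well above $M_W$, the Equivalence Theorem identifies $W_L^\pm$ and $Z_L$ with a
custodial triplet $\omega=(w^\pm,z)$ of Goldstone bosons. The terms of the
next-to-leading order (NLO) Lagrangian that govern their scattering are
\begin{align}
{\cal L}={}&\frac12\Big[1+2a\frac hv+b\frac{h^2}{v^2}\Big]
\partial_\mu\omega^i\partial^\mu\omega^j
\Big(\delta_{ij}+\frac{\omega^i\omega^j}{v^2}\Big)+\frac12(\partial h)^2\nonumber\\
&+\frac{4a_4}{v^4}(\partial_\mu\omega\cdot\partial_\nu\omega)^2
+\frac{4a_5}{v^4}(\partial_\mu\omega\cdot\partial^\mu\omega)^2 .
\label{lag}
\end{align}
We abbreviate $\xi=1-a^2$ and $\eta=a^2-b$.

Dobado, Guo and Llanes-Estrada~\cite{DGL} generated resonances from
Eq.~(\ref{lag}) with the Inverse Amplitude Method (IAM)~\cite{IAM}. They estimated
their production from collinear gauge bosons and through an intermediate $W$. For
a 2~TeV isovector they found a peak of 18~fb/TeV at the 8~TeV LHC, and for an
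isotensor a much smaller one. They concluded that the ATLAS diboson excess of that
time, which later data did not confirm, was hard to explain in this way. They also
noted that the result is sensitive to the parameters.

Later work added gauge boson masses and event generation~\cite{MC}, other form
factor models~\cite{Wh}, coupled channels~\cite{AEM} and an error estimate for the
IAM pole~\cite{Salas}. Different unitarizations can give very different
rates~\cite{GHM}. Recent collider studies still rely either on the
IAM~\cite{Anisha} or on tree-level sum rules saturated by chosen
resonances~\cite{Englert}. These works do not say how large or how small the rate
can be when the choice of model is left open.

In this article we address that question for both mechanisms, with the
approximations of Ref.~\cite{DGL}: massless bosons, custodial symmetry, the
effective boson approximation, and a Born amplitude multiplied by a form factor.

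Section~\ref{sec:col} treats collinear production. The forward sum rules used
there are well known~\cite{Pham,arcs}, and so is the idea of bounding resonance
couplings with them~\cite{cone}. We turn them into optimal bounds on rates and
find that a narrow isotensor resonance of the IAM can never satisfy them.

Section~\ref{sec:W} treats the intermediate $W$, which is the dominant mechanism
at the LHC. Our main result, Eqs.~(\ref{main}) and (\ref{ceiling}), is an upper
bound valid for all couplings and all line shapes with an Omn\`es form factor of
phase between $0$ and $\pi$. We know of no earlier bound of this kind beyond the
familiar algebra of a single Breit--Wigner~\cite{HVT}. We also prove a lower
bound, Eq.~(\ref{floor}). It starts from a Schwarz inequality between the current
spectral function, the form factor and the $P$ wave. Inequalities of that type
were used for hadrons by Langacker and Suzuki~\cite{LS}, and appear in the form
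factor bootstrap~\cite{KKP}, most recently at large $N$~\cite{AKR}. What we add is
a bound confined to a window around a resonance of finite width, which needs
neither a charge radius nor a matching to short distances.

In Section~\ref{sec:num} we apply the bounds to the two examples of
Ref.~\cite{DGL}. The amplitudes are collected in Appendix~\ref{app:amp}, and the
form factor inequalities are proved in Appendix~\ref{app:ff}.

\section{Bounds on production from collinear $\bm{W}$s}\label{sec:col}

\subsection{Forward sum rules}

We take the strong sector with gauge couplings switched off. Its partial waves
$t_{IJ}$ obey $\im t_{IJ}\ge|t_{IJ}|^2$. We assume that the forward amplitudes
$T_{wz}(s)$ and $T_{zz}(s)$ for elastic $w^+z$ and $zz$ scattering are analytic for
$\im s>0$, satisfy the crossing relation $T(-s+i0)=T(s+i0)^*$, and grow more slowly
than $s^2$. Cauchy's theorem then gives
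\be
\frac1\pi\int_0^\pi d\phi\,\frac{T(s)}{s^2}\bigg|_{s=s_0e^{i\phi}}
=\frac2\pi\int_{s_0}^\infty\frac{ds}{s^3}\im T(s).
\label{arc}
\ee
Following Ref.~\cite{arcs}, we use the left side to define running couplings. It
is $8\bar a_4/v^4$ for $T_{wz}$ and $16\bar a_{45}/v^4$ for $T_{zz}$. For $s_0$ well
below the resonances, the one-loop amplitude of Appendix~\ref{app:iso} gives
\begin{align}
\bar a_4&=a_4(\mu)+\frac{\xi^2}{192\pi^2}\Big(\frac{13}{6}+\log\frac{\mu^2}{s_0}\Big),
\nonumber\\
\bar a_{45}&=a_4(\mu)+a_5(\mu)
+\frac{2\xi^2+\eta^2}{256\pi^2}\Big(2+\log\frac{\mu^2}{s_0}\Big),
\label{running}
\end{align}
up to corrections of higher order in $s_0$.

Define the non-negative weights
\be
m_I=4v^4\sum_J(2J+1)\int_{s_0}^\infty\frac{ds}{s^3}\im t_{IJ}(s).
\label{weights}
\ee
Since $T_{wz}=(T_1+T_2)/2$ and $T_{zz}=(T_0+2T_2)/3$, Eq.~(\ref{arc}) reads
\be
m_1+m_2=\bar a_4,\qquad m_0+2m_2=3\bar a_{45}.
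\label{sumrules}
\ee
Hence $m_I\le m_I^{\max}$, with
\be
m_0^{\max}=3\bar a_{45},\qquad m_1^{\max}=\bar a_4,\qquad
m_2^{\max}=\min\Big(\bar a_4,\frac32\bar a_{45}\Big).
\label{mmax}
\ee

\subsection{Lepton and hadron colliders}

Let $L(s)$ be the luminosity per unit $s$ of a given pair of collinear
bosons~\cite{Dawson}. By the optical theorem, its cross section into all states
of isospin $I$ is $(32\pi k_I/s)\sum_J(2J+1)\im t_{IJ}$. Here $(k_0,k_1,k_2)$ equals
$(0,\frac12,\frac12)$ for $w^\pm z$, $(\frac13,\frac12,\frac16)$ for $w^+w^-$,
$(\frac13,0,\frac23)$ for $zz$ and $(0,0,1)$ for $w^\pm w^\pm$. The rate in any
window $\W\subset[s_0,\infty)$ of squared invariant mass therefore obeys
\be
\sigma_I(\W)\le\frac{8\pi k_I\,m_I^{\max}}{v^4}\,\sup_{s\in\W}s^2L(s).
\label{colbound}
\ee
This holds for any number of resonances, of any spin, width and inelasticity, and
it includes the continuum. Appendix~\ref{app:sat} gives crossing-symmetric
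narrow-resonance amplitudes that saturate it for every $a$ and all
$a_4\ge0$, $a_4+a_5\ge0$. The constants are thus optimal at leading order in the
widths.

At a hadron collider $L$ comes from the parton distributions. At a lepton collider
of energy $E$ it is known in closed form. For $W_L^\pm Z_L$, summed over both
charges,
\be
L(s)=\frac{2g_Wg_Z}{s}\big[2(r-1)-(1+r)\log r\big],\qquad r=\frac{s}{E^2},
\ee
with $g_W\simeq2.67\times10^{-3}$ and $g_Z\simeq8.73\times10^{-4}$~\cite{DGL}. The
product of $r$ and the bracket is largest at $r\simeq0.117$, the root of
$3(r-1)=(1+2r)\log r$ in $(0,1)$, where it equals $0.0738$. The first sum rule in
Eq.~(\ref{sumrules}) then bounds the whole fusion rate above $s_0$, wherever the
resonances lie:
\be
\sigma(W_L^\pm Z_L\to\text{anything})\le1.86\,g_Wg_Z\,\bar a_4\,\frac{E^2}{v^4}.
\label{lepton}
\ee

\subsection{Comparison with the IAM}

Consider the narrow limit, in which the real parts of loops are neglected, and
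write $t_{IJ}=Ks+Bs^2+\dots$ The IAM resonance has $M^2=K/B$ and $\Gamma/M=BM^4$.
With $\im t_{IJ}=\pi M\Gamma\,\delta(s-M^2)$, its weight is
$m_I^{\rm IAM}=4\pi(2J+1)v^4B$. Equation~(\ref{treewaves}) gives the following
comparison.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
$IJ$&$m_I^{\rm IAM}$&$m_I^{\max}$&IAM rate allowed\\ \hline
$00$&$\frac13(7a_4+11a_5)$&$3(a_4+a_5)$&only if $a_5\le a_4$\\
$11$&$\frac12(a_4-2a_5)$&$a_4$&only if $a_5\ge-a_4/2$\\
$20$&$\frac23(2a_4+a_5)$&$\min[a_4,\frac32(a_4+a_5)]$&never
\end{tabular}
\end{center}
The last entry follows from
\be
m_2^{\rm IAM}=\frac23\big[a_4+(a_4+a_5)\big]
\ge\frac23\Big(1+\frac23\Big)m_2^{\max}=\frac{10}{9}\,m_2^{\max}.
\label{tenninths}
\ee
For $a_5=0$ the ratio is $4/3$. In the isovector channel the ratio is $3/2$ at
$a_5=-a_4$, a mismatch known from crossed-channel $\rho$ exchange in pion
physics~\cite{GSZ}. Isotensor poles of the IAM were examined in Ref.~\cite{EM},
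which used a different sum rule, the one for $1-a^2$~\cite{FRU}.

\section{Bounds on production through an intermediate gauge boson}\label{sec:W}

\subsection{The form factor}

As in Ref.~\cite{DGL}, the amplitude for $u\bar d\to W^+\to w^+z$ is taken to be
\be
T=\frac{g^2}{2\sqrt2}\sin\theta\,e^{-i\phi}\,F(s),\qquad F(0)=1,
\label{born}
\ee
with $g$ the weak coupling. We assume that $F$ is real-analytic off the positive
axis, continuous up to that cut, and polynomially bounded. It may include
resummed $W$ self-energy insertions. Other radiative corrections are not included.

Let $\ell(s)$ be the value of $s\,d\sigma/ds$ at the collider for $F=1$. The rate
and its Born value in a window are
\be
\sigma_{wz}(\W)=\int_\W\frac{ds}{s}\,\ell\,|F|^2,\qquad
\sigma_{\rm B}(\W)=\int_\W\frac{ds}{s}\,\ell .
\ee
We call $F$ \emph{minimal} if it has the Omn\`es form~\cite{Omnes}
\be
F(s)=\exp\bigg[\frac s\pi\int_0^\infty\frac{\delta(s')\,ds'}{s'(s'-s)}\bigg],
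\qquad0\le\delta\le\pi,
\label{omnes}
\ee
with $\delta(s)=O(s)$ at threshold. The phase is otherwise arbitrary, and we do not
assume elasticity. Where scattering is elastic, $\delta$ is the $P$-wave phase
shift modulo $\pi$. The form factor of Ref.~\cite{DGL} is the member of this class
with the IAM phase, up to a small factor due to its spurious left cut
(Appendix~\ref{app:weight}).

For $\im s>0$, the argument of a minimal $F$ is the Poisson integral of $\delta$, so
$\im F\ge0$. Moreover $F>0$ on the negative axis. Such a function is a Stieltjes
function~\cite{AD}, and the normalization $F(0)=1$ gives
\be
F(s)=\int\frac{d\nu(s')}{1-s/s'},\qquad
d\nu(s)=\im F(s)\frac{ds}{\pi s}\quad(s<\infty),
\label{stieltjes}
\ee
with $\nu$ a probability measure on $(0,\infty]$. In particular,
\be
0<F(-Q^2)\le1,\qquad C\equiv\frac1\pi\int_0^\infty\frac{ds}{s}\,|\im F(s)|\le1 .
\label{Cdef}
\ee

\subsection{Upper bound}

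The $J=1$ projection of Eq.~(\ref{born}) has modulus $\kappa|F|$, with
$\kappa=g^2/96\pi$, in the normalization $S=1+2it$. The same amplitude connects
$w^+z$ to each of the twelve fermion doublets, counting color. A row of the unitary
matrix $S$ has unit norm, so $12(2\kappa|F|)^2\le1$. Thus, on the cut,
\be
|F(s)|\le R\equiv\frac{8\sqrt3\,\pi}{g^2}=\frac{2\sqrt3\sin^2\theta_W}{\alpha}.
\label{R}
\ee
(Omitting the third quark generation would raise $R$ by 15\%.)

By itself, Eq.~(\ref{R}) allows a rate of order $R^2\ell$. Analyticity lowers this
by a full power of $R$, because $|F|$ can stay near $R$ only over a short interval.
Write $x_+=\max(x,0)$. We prove in Appendix~\ref{app:upper} that \emph{every form
factor that satisfies Eq.~(\ref{R}) and $|F(-Q^2)|\le1$ obeys}
\be
\int_0^\infty\frac{ds}{s}\,\big(|F(s)|-1\big)_+^2\le\frac{16}{3}\,R\,C .
\label{main}
\ee
No condition on zeros or on the phase is needed here. For a minimal form factor,
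Eq.~(\ref{Cdef}) supplies the spacelike condition and gives $C\le1$. Now use
$|F|\le1+(|F|-1)_+$ and the triangle inequality in $L^2(\W,\ell\,ds/s)$. It follows
that \emph{for every minimal form factor compatible with Eq.~(\ref{R}),}
\be
\boxed{\;\sqrt{\sigma_{wz}(\W)}\le\sqrt{\sigma_{\rm B}(\W)}
+\Big[\frac{16}{3}R\,\sup_\W\ell\Big]^{1/2}.\;}
\label{ceiling}
\ee
The right side depends only on Standard Model quantities.

The constant $16/3$ cannot be lowered under these hypotheses.
Appendix~\ref{app:extremal} constructs a minimal form factor, with a flat-topped
peak, for which the left side of Eq.~(\ref{main}) exceeds
$\frac{16}3R-4\log R-6$.

A Breit--Wigner peak gives less. Let its widths into $w^+z$ and into all fermion
pairs be $\gamma_\omega M$ and $\gamma_fM$. Unit residue in $F$ means
$\gamma_\omega\gamma_f=12\kappa^2=1/4R^2$. In the narrow approximation its rate is
therefore
\be
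\sigma_{wz}=\frac{\pi\,\ell(M^2)}{\gamma_\omega+\gamma_f}\le\pi R\,\ell(M^2),
\label{BW}
\ee
with equality at $\gamma_\omega=\gamma_f$. This reaches the fraction
$3\pi/16\simeq0.59$ of the general bound.

The bound changes continuously if the phase overshoots $\pi$. If
$0\le\delta\le n\pi$ with real $n\ge1$, then $F^{1/n}$ is minimal and bounded by
$R^{1/n}$. By convexity, $r^n-1\le(r-1)(R-1)/(R^{1/n}-1)$ for $1\le r\le R^{1/n}$.
Applying Eq.~(\ref{main}) to $F^{1/n}$ shows that Eq.~(\ref{ceiling}) holds with $R$
replaced by $R^{1/n}(R-1)^2/(R^{1/n}-1)^2$.

\subsection{Lower bound}

We now work at leading order in $g$, which requires $|F|\ll R$. Let $F_n$ be the
amplitude for the current to create a state $n$ of the strong sector, normalized so
that $F_{\omega\omega}=F$. Let $t_n$ be the amplitude from the $P$-wave
$\omega\omega$ state to $n$. Unitarity gives $\im F=\sum_nt_n^*F_n$ and
$\im t_{11}=\sum_n|t_n|^2$. With $\rho=\sum_n|F_n|^2$, it follows that
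\be
(\im F)^2\le\rho\,\im t_{11}.
\label{schwarz}
\ee
The inclusive rates for the two mechanisms are
\be
\sigma_W=\int_\W\frac{ds}{s}\,\ell\,\rho,\qquad
\sigma_{\rm col}=\int_\W\frac{ds}{s}\,\ell_c\im t_{11},
\ee
where $\ell_c=48\pi L$ for $W_LZ_L$ fusion. If the pair $w^+z$ is the only final
state in $\W$, then $\sigma_W=\sigma_{wz}$.

Take $F$ minimal and set $y=1-M^2/s$. We say that $F$ has a resonance of mass $M$
and relative width at most $\gamma$ if
\be
|\delta-\pi\Theta(y)|\le\frac{\gamma}{|y|}\qquad\text{for all }s>0,
\label{res}
\ee
with $\Theta$ the step function. The IAM phase for $b=a^2$, which is
$\cot\delta=-y/\gamma$, is one example. Choose the window $\W=\{|y|\le y_1\}$, with
$\gamma/\pi<y_1<1$. In Appendix~\ref{app:weight} we prove
\be
c\equiv\nu(\W)\ge1-\frac{8\gamma}{3(\pi y_1-\gamma)}.
\label{cbound}
\ee
Suppose $c>0$, and define the centroid $\bar M^2\in\W$ by
$\bar M^{-2}=c^{-1}\int_\W d\nu/s$. Equation~(\ref{schwarz}), the Schwarz inequality
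for integrals and Jensen's inequality give
\be
\sigma_W\,\sigma_{\rm col}\ge\Big(\pi\int_\W d\nu\,\sqrt{\ell\,\ell_c}\Big)^2
\ge\pi^2c^2\,\ell(\bar M^2)\,\ell_c(\bar M^2).
\label{product}
\ee
The last step requires $\sqrt{\ell\,\ell_c}$ to be convex in $1/s$ on $\W$, as is any
power $s^{-p}$ with $p\ge1$. Without convexity, one uses its minimum on $\W$. The
two production rates of such a resonance thus cannot both be small.

Now replace $\ell_c$ by $s^{-2}$ in this argument. For $\W\subset[s_0,\infty)$,
Eq.~(\ref{sumrules}) gives $\int_\W\im t_{11}\,ds/s^3\le\bar a_4/12v^4$. Therefore,
if $\sqrt\ell/s$ is convex in $1/s$,
\be
\boxed{\;\sigma_W\ge\frac{12\pi^2c^2v^4}{\bar a_4\,\bar M^4}\,\ell(\bar M^2).\;}
\label{floor}
\ee

Both constants are optimal in the narrow limit. Take an elastic wave with
$\cot\delta=-y/\gamma$, set $y_1=\sqrt\gamma$ and let $\gamma\to0$. Then $c\to1$ and
$\bar M\to M$. By Eq.~(\ref{ratio}), $\sigma_W\sim\pi\ell/\gamma$, while
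$\sigma_{\rm col}\sim\pi\gamma\ell_c$. This saturates Eq.~(\ref{product}). It also
saturates Eq.~(\ref{floor}) when the resonance has $m_1=\bar a_4$, as in
Appendix~\ref{app:sat}.

Some hypothesis on $F$ is needed for a lower bound. The narrow form factor
$1+c\,s/(M^2-s)$ with small $c>0$ describes a resonance that nearly decouples from
the current. Its phase falls back to zero just above the pole, so it violates
Eq.~(\ref{res}).

\section{Numerical results and discussion}\label{sec:num}

\subsection{Parameters}

All numbers below are evaluations of the closed formulae of this article. We take
$v=246$~GeV, $\sin^2\theta_W=0.231$ and $\alpha=1/129$. Then $R\simeq103$ and
$16R/3\simeq550$. The form factor of Appendix~\ref{app:extremal} gives more than
$525$, so Eq.~(\ref{main}) is within 5\% of the best possible bound at the physical
coupling.

The two sets of Ref.~\cite{DGL} are given at $\mu=3$~TeV and have $a_5=0$. We
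evaluate $\bar a_4$ at $\sqrt{s_0}=0.5$~TeV, far below the resonances. The IAM mass
$M$ and the parameter $\gamma=KM^2$ follow from Appendix~\ref{app:iam}.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc|c|cc}
&$a$&$b$&$10^4a_4$&$10^4\bar a_4$&$M$ (TeV)&$\gamma$\\ \hline
isotensor set&1.05&1&1.25&1.57&1.95&0.0639\\
isovector set&0.9&$a^2$&7&8.10&2.02&0.0424
\end{tabular}
\end{center}
We normalize the proton--proton rates at 8~TeV to the published peak
$d\sigma/ds\simeq4.6$~fb/TeV$^2$~\cite{DGL}. There $|F|=1/\gamma$, so
$\ell(M^2)\simeq0.034$~fb. Our hadron-collider numbers inherit the accuracy of
that value, while their ratios do not depend on it.

\subsection{Size of the cross sections}

We begin with the isotensor set. Keeping loops and the finite width, the IAM wave
between 1.59 and 2.75~TeV alone contributes (Appendix~\ref{app:iam})
\be
m_2\ge1.87\times10^{-4},\qquad\text{whereas}\qquad
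m_1+m_2=\bar a_4\simeq1.57\times10^{-4}.
\label{violation}
\ee
The difference is about as large as the entire one-loop term in $\bar a_4$, and the
terms omitted in Eq.~(\ref{running}) are suppressed relative to that term by a
further power of $s_0/M^2$. The isotensor cross sections of Ref.~\cite{DGL}
therefore rest on a partial wave that is too large for its own couplings. This
strengthens the conclusion drawn there that isotensor production is small.

The isovector resonance of the second set is allowed. At the same mass, a narrow
resonance can have
$\Gamma(\omega\omega)/M\le\bar a_4M^4/12\pi v^4\simeq0.097$. Its collinear
production rate can thus be at most 2.3 times the IAM value. At lepton colliders
of 3 and 5~TeV, Eq.~(\ref{lepton}) limits all $W_L^\pm Z_L$ fusion above 0.5~TeV to
3.4 and 9.3~fb.

For the intermediate $W$, the area under the IAM peak is
$\pi\ell/\gamma\simeq2.5$~fb. For $\bar M=2.02$~TeV, Eq.~(\ref{floor}) gives
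$\sigma_W\ge1.09\,c^2$~fb. Any line shape of relative width at most $0.1$ has
$c>0.81$ for $y_1=1/2$, so that
\be
\sigma_W\gtrsim0.7~\text{fb}.
\ee
For the upper bound, take all invariant masses above 2.02~TeV. Since $s\ell(s)$
decreases there, $\sigma_{\rm B}\le\ell(M^2)$. Equation~(\ref{ceiling}) then gives
\be
\sigma_{wz}\le\big(1+\sqrt{16R/3}\big)^2\ell(M^2)\simeq20~\text{fb}
\ee
for every minimal form factor and all values of the couplings. A single
Breit--Wigner at this mass can reach 11~fb, by Eq.~(\ref{BW}).

The IAM estimate has no such limit. Its area grows as $1/(1-a^2)$ at fixed mass.
Its peak violates Eq.~(\ref{R}) when $1-a^2<96\pi v^2/RM^2$, which for $M=2$~TeV
means $a>0.978$. It cannot be used unchanged for a Higgs coupling that close to the
Standard Model value.

\subsection{Summary and conclusions}

Boson-fusion rates of EWSBS resonances are bounded by $\bar a_4$ and $\bar a_{45}$
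with no assumption about the spectrum. In the narrow limit the massless IAM
violates these bounds in part of parameter space for isoscalars and isovectors, and
everywhere for isotensors.

For a minimal form factor, $W_LZ_L$ production through an intermediate $W$ has an
upper bound that is independent of the strong sector. If the form factor resonates,
the inclusive rate also has a lower bound set by $\bar a_4$. The 2~TeV estimate of
Ref.~\cite{DGL} lies about a factor of 8 below the first and a factor of 3.5 above
the second.

Minimality is a hypothesis, shared with Ref.~\cite{DGL}, and does not follow from
Eq.~(\ref{lag}). Without it, Eq.~(\ref{main}) still holds under its stated
conditions, but $C$ becomes an extra parameter. Optimality refers to the
constraints listed for each bound. We do not claim that a field theory realizes
the flat-topped form factor.

\appendix
\numberwithin{equation}{section}

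\section{Goldstone boson amplitudes}\label{app:amp}

\subsection{Isospin relations and one-loop amplitude}\label{app:iso}

Let $A(s,t,u)$ be the amplitude for $w^+w^-\to zz$, and write $A_s=A(s,t,u)$,
$A_t=A(t,s,u)$, $A_u=A(u,t,s)$. Then
\be
T_0=3A_s+A_t+A_u,\qquad T_1=A_t-A_u,\qquad T_2=A_t+A_u,
\ee
and $T_I=32\pi\sum_J(2J+1)P_J(\cos\theta)\,t_{IJ}$. With $l_x=\log(-x/\mu^2)$, the
$\overline{\rm MS}$ result of Ref.~\cite{loop} is
\begin{align}
A={}&\frac{\xi s}{v^2}+\frac{4}{v^4}\big[2a_5s^2+a_4(t^2+u^2)\big]\nonumber\\
&+\frac{s^2}{576\pi^2v^4}
\big[20\xi^2+36\eta^2-18(\xi^2+\eta^2)l_s+3\xi^2(l_t+l_u)\big]\nonumber\\
&+\frac{\xi^2}{576\pi^2v^4}\big[(26-9l_t-3l_u)t^2+(26-9l_u-3l_t)u^2\big].
\label{oneloop}
\end{align}
In the forward direction, $T_{wz}=A_t$ and $T_{zz}=A_s+A_t+A_u$ become
\begin{align}
T_{wz}&=\frac{s^2}{v^4}\Big[8a_4+\frac{\xi^2}{144\pi^2}(13-3l_s-3l_{-s})\Big],\nonumber\\
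T_{zz}&=\frac{s^2}{v^4}\Big[16(a_4+a_5)
+\frac{2\xi^2+\eta^2}{32\pi^2}(4-l_s-l_{-s})\Big].
\end{align}
The average of $l_s+l_{-s}$ over the semicircle is $2\log(s_0/\mu^2)$, which gives
Eq.~(\ref{running}). The tree-level coefficients of $s^2$ in the partial waves are
\be
B_{00}=\frac{7a_4+11a_5}{12\pi v^4},\qquad
B_{11}=\frac{a_4-2a_5}{24\pi v^4},\qquad
B_{20}=\frac{2a_4+a_5}{6\pi v^4}.
\label{treewaves}
\ee

\subsection{Amplitudes that saturate the sum rules}\label{app:sat}

Choose masses $M_I$ and weights $m_I\ge0$, and put $p_I(x)=M_I^2/(M_I^2-x)$. The
standard exchange amplitude
\begin{align}
A=\frac{\xi s}{v^2}+\frac4{v^4}\Big\{&\frac23m_0\,s^2p_0(s)
+m_1\big[t(s-u)p_1(t)+u(s-t)p_1(u)\big]\nonumber\\
&+m_2\Big[t^2p_2(t)+u^2p_2(u)-\frac23s^2p_2(s)\Big]\Big\}
\end{align}
is crossing symmetric, and its forward amplitudes grow at most linearly. Its
$s$-channel poles lie in the waves $IJ=00$, $11$, $20$, where
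\be
t_{IJ}\simeq\frac{m_I}{4\pi(2J+1)v^4}\,\frac{M_I^6}{M_I^2-s}.
\ee
The residues are non-negative and reproduce Eq.~(\ref{weights}). Expanding at low
energy gives $a_4=m_1+m_2$ and $3(a_4+a_5)=m_0+2m_2$, with $\xi$ arbitrary. Every
non-negative solution of Eq.~(\ref{sumrules}) is thus realized at tree level.
Choosing $m_I=m_I^{\max}$, with $M_I^2$ approaching the point of $\W$ where $s^2L$ is
largest, saturates Eq.~(\ref{colbound}).

\subsection{The IAM waves}\label{app:iam}

The IAM wave is $t=(t^{(0)})^2/(t^{(0)}-t^{(1)})$, with $t^{(0)}=Ks$. It is elastic,
with $\cot\delta=(t^{(0)}-\re t^{(1)})/(t^{(0)})^2$. We define $M$ by $\cot\delta=0$
and set $\gamma=KM^2$.

In the isovector channel $K=\xi/96\pi v^2$. For $b=a^2$ the logarithms cancel in
$\re t^{(1)}$, and
\be
M^2=\frac{\xi v^2}{4(a_4-2a_5)+\xi^2/144\pi^2},\qquad
\cot\delta=-\frac y\gamma,\qquad F_{\rm IAM}=\frac{t}{Ks}=\frac{1-y}{-y-i\gamma}.
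\ee

In the isotensor channel $K=-\xi/32\pi v^2$, and projecting Eq.~(\ref{oneloop})
gives
\be
\re t^{(1)}_{20}=\frac{s^2}{6\pi v^4}\bigg[2a_4+a_5
+\frac{91\xi^2+28\eta^2-(40\xi^2+12\eta^2)\log(s/\mu^2)}{3072\pi^2}\bigg].
\ee
The isotensor set has $\eta=-\xi=0.1025$. At the resonance the bracket equals
$3.068\times10^{-4}$, so that $M^2=62.64\,v^2$ and $\gamma=0.0639$. The phase is
\be
\gamma\cot\delta=-y-\epsilon\log(1-y),\qquad\epsilon\simeq0.059 .
\ee
For $|y|\le1/2$ the second term is smaller than the first and of opposite sign.
Hence $\sin^2\delta\ge\gamma^2/(y^2+\gamma^2)$ there. With $ds/s^3=(1-y)\,dy/M^4$,
\be
m_2\ge\frac{4v^4}{M^4}\int_{-1/2}^{1/2}\frac{\gamma^2(1-y)\,dy}{y^2+\gamma^2}
=\frac{8\gamma v^4}{M^4}\arctan\frac1{2\gamma}\simeq1.88\times10^{-4},
\ee
as used in Eq.~(\ref{violation}).

\section{Inequalities for the form factor}\label{app:ff}

\subsection{Proof of the upper bound}\label{app:upper}

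We use an auxiliary superharmonic function. This method is classical for sharp
inequalities between conjugate functions~\cite{Pich}; Ref.~\cite{Braz} proves a
related inequality for functions with values in a half-strip. The function $\tau$
below is Saint-Venant's torsion function of a half-disc.

Let $f=x_1+ix_2$ lie in the disc $|f|\le R$, and put $\Phi(f)=(|f|-1)_+^2$. This
function is continuously differentiable. Its Laplacian is $0$ for $|f|<1$ and
$4-2/|f|$ for $|f|>1$, so $\nabla^2\Phi\le4$. On the upper half-disc define
\be
\tau(f)=-2x_2^2+2R^2\sum_{n\ \rm odd}\beta_n\im\big[(f/R)^n\big],\qquad
\beta_n=\frac{8}{\pi n(4-n^2)} .
\ee
The $\beta_n$ are the sine coefficients of $\sin^2\phi$ on $(0,\pi)$. Therefore
$\tau$ vanishes on the arc as well as on the diameter. Since $\nabla^2\tau=-4$, the
minimum principle gives $\tau\ge0$. All $\beta_n$ with $n\ge3$ are negative, so
\be
\frac{\partial\tau}{\partial x_2}\bigg|_{x_2=0}
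=2R\sum_{n\ \rm odd}n\beta_n\Big(\frac{x_1}{R}\Big)^{n-1}
\le2R\beta_1=\frac{16R}{3\pi}\equiv\lambda .
\ee
On the whole disc set
\be
U(f)=\Phi(f)+\tau(x_1+i|x_2|)-\lambda|x_2| .
\ee
Off the real axis, $\nabla^2U=\nabla^2\Phi-4\le0$. Across the real axis the
derivative $\partial U/\partial x_2$ jumps by
$2(\partial\tau/\partial x_2-\lambda)\le0$. Hence $U$ is continuous and
superharmonic. It also satisfies
\be
U(f^*)=U(f),\qquad U\ge\Phi-\lambda|x_2|,\qquad U=\Phi\ \text{ for real }f .
\label{Uprop}
\ee

Regard $F$ as a function of $\sqrt s$ in the upper half-plane. It is polynomially
bounded and obeys Eq.~(\ref{R}) on the boundary. By the Phragm\'en--Lindel\"of
theorem, $|F|\le R$ everywhere. Then $U(F)$ is bounded and superharmonic, so it is
at least the Poisson integral of its boundary values. At $\sqrt s=iQ$, using
Eq.~(\ref{Uprop}), this says
\be
\int_0^\infty ds\,P_Q(s)\,\Phi(F(s))\le\Phi(F(-Q^2))
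+\lambda\int_0^\infty ds\,P_Q(s)\,|\im F(s)|,
\label{poisson}
\ee
where $P_Q(s)=Q/[\pi\sqrt s\,(s+Q^2)]$. The first term on the right vanishes because
$|F(-Q^2)|\le1$. Integrate over $dQ^2/Q^2$. All integrands are non-negative, so the
order of integration can be exchanged, and $\int_0^\infty P_Q(s)\,dQ^2/Q^2=1/s$. We
obtain
\be
\int_0^\infty\frac{ds}{s}\,\Phi(F)\le\lambda\int_0^\infty\frac{ds}{s}\,|\im F|
=\frac{16}{3}RC ,
\ee
which is Eq.~(\ref{main}).

\subsection{Optimality of the constant}\label{app:extremal}

Let $F_*(s)$ be the root with $|F_*|\le R$ of
\be
\frac1{F_*}+\frac{F_*}{R^2}=\Big(1+\frac1{R^2}\Big)\Big(1-\frac s{M^2}\Big),
\qquad\text{that is,}\qquad
\frac{s}{M^2}=\frac{(F_*-1)(R^2-F_*)}{(R^2+1)F_*}.
\ee
This inverse Joukowski map sends the upper half-plane onto the upper half-disc. It
has $F_*(0)=1$ and is positive on the negative axis, so it is minimal. Its modulus
equals $R$ on an interval of relative length about $4/R$ around $M^2$.

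For $1<r<R$, the set of $s>0$ where $|F_*|>r$ is the interval between the points
where $F_*=r$ and $F_*=-r$. Its length in $\log s$ is
\be
\log\frac{(r+1)(R^2+r)}{(r-1)(R^2-r)}\ge\frac2r+\frac{2r}{R^2}.
\ee
Integrating over these level sets,
\be
\int_0^\infty\frac{ds}{s}\,\Phi(F_*)\ge\int_1^R2(r-1)\Big(\frac2r+\frac{2r}{R^2}\Big)dr
=\frac{16}3R-4\log R-6+\frac{2}{3R^2}.
\ee
The ratio to $16R/3$ tends to one as $R\to\infty$. In that limit the integral
concentrates at $s=M^2$, so Eq.~(\ref{ceiling}) is also saturated asymptotically,
for example in the window $|s/M^2-1|\le R^{-1/2}$.

\subsection{Spectral weight of a resonance}\label{app:weight}

We use the Markov--Krein correspondence between phases and probability
measures~\cite{AD,CR}. Let $\delta(y)\in[0,\pi]$ satisfy the inequality in
Eq.~(\ref{res}) on the whole real $y$ axis, and define for $\im\zeta>0$
\be
G_\delta(\zeta)=-\frac1\zeta\exp\bigg[\frac1\pi\int_{-\infty}^\infty
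\frac{\delta(y)-\pi\Theta(y)}{y-\zeta}\,dy\bigg].
\ee
The argument of $G_\delta$ is the Poisson integral of $\delta$, and
$-\zeta G_\delta\to1$ as $\zeta\to i\infty$. Therefore
$G_\delta(\zeta)=\int d\nu_\delta(y)/(y-\zeta)$ for a probability measure
$\nu_\delta$.

The physical cut is $y<1$. Extend the physical phase by $\delta=\pi$ for $y\ge1$.
With $\zeta=1-M^2/s$, Eq.~(\ref{omnes}) becomes $F=(1-\zeta)G_\delta(\zeta)$, and
$\nu_\delta$ is the measure $\nu$ of Eq.~(\ref{stieltjes}).

The largest admissible phase is $\delta_+=\min(\pi,\gamma/|y|)$ for $y<0$ and
$\delta_+=\pi$ for $y>0$. Let $\delta'$ equal $\delta$ for $y<-y_1$ and $\delta_+$ for
$y>-y_1$. By Stieltjes inversion, multiplying $G$ by a function that is real and
analytic on an interval multiplies the measure there by that function. We use
this twice.
\begin{itemize}
\item The ratio $G_{\delta'}/G_\delta$ is analytic and at least $1$ on
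$\zeta<-y_1$. Hence $\nu_\delta\le\nu_{\delta'}$ there.
\item The ratio $G_{\delta_+}/G_{\delta'}$ is analytic and lies in $(0,1]$ on
$\zeta>-y_1$. Hence $\nu_{\delta_+}\le\nu_{\delta'}$ there.
\end{itemize}
All three measures have unit mass, so
\be
\nu_\delta(y<-y_1)\le\nu_{\delta'}(y\le-y_1)\le\nu_{\delta_+}(y\le-y_1).
\ee

The last quantity can be computed. Put $y=-q\gamma/\pi$ with $q>1$. The principal
value of $\int_1^\infty dq'/[q'(q-q')]$ is $q^{-1}\log(q-1)$, which gives
$|G_{\delta_+}|=(\pi/\gamma)(q-1)^{1/q-1}$. The phase at this point is $\pi/q$. Also
$(q-1)^{1/q}<4/3$, because the minimum of $(4/3)^q-q+1$ is positive (it is about
$0.14$). With $q_1=\pi y_1/\gamma$,
\be
\nu_{\delta_+}(y\le-y_1)=\int_{q_1}^\infty\frac{dq}{\pi}\,
\frac{(q-1)^{1/q}}{q-1}\sin\frac\pi q
\le\frac43\int_{q_1}^\infty\frac{dq}{q(q-1)}\le\frac{4}{3(q_1-1)} .
\ee
The replacement $\delta(y)\to\pi-\delta(-y)$ preserves the class of phases and
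reflects $\nu_\delta$. The same bound thus holds for $\nu_\delta(y>y_1)$. Adding the
two tails proves Eq.~(\ref{cbound}).

Finally, the phase $\cot\delta=-y/\gamma$, taken on the whole real line, has
$G=1/(-\zeta-i\gamma)$ and reproduces $F_{\rm IAM}$. Its values for $y>1$ are the
spurious left cut. The minimal form factor with the same physical phase satisfies
\be
\frac{F}{F_{\rm IAM}}=\exp\bigg[\frac1\pi\int_1^\infty
\frac{\arctan(\gamma/y')}{y'-y}\,dy'\bigg].
\label{ratio}
\ee
For $|y|\le y_1$ the exponent lies between $0$ and $\gamma/[\pi(1-y_1)]$. For the
isovector set, the two form factors differ by less than 1.4\% at the peak.

\end{document}
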